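\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Pfd}{\mathcal P_n^{\mathrm{fd}}}
\newcommand{\PPfd}{\mathscr P\mathcal P_n^{\mathrm{fd}}}
\newcommand{\Sym}{\mathcal S}
\newcommand{\On}{\mathcal O_n}
\newcommand{\bn}{\mathbf n}
\newcommand{\ol}{\overline}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\defi}{def}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
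\newtheorem{rem}[equation]{Remark}

\title{Minimal presentations for semigroups of full-domain partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Carroll, East and Fresacher have given presentations for the full-domain partition monoid $\Pfd$, its singular ideal and its planar submonoid. We reduce all three presentations, and prove lower bounds that hold for every generating set. For $n\geq4$, the monoid $\Pfd$ needs exactly eight relations besides those of the symmetric group. For $n\geq3$, the planar submonoid needs exactly $2n^2-3n+2$ relations, and these can be written on the minimum number $2n-1$ of generators. For the singular ideal we compute the deficiency exactly in terms of that of $\Sym_{n-1}$, and the least number of relations to within $4$. The same methods show that the monoid of order-preserving transformations of degree $n\geq3$ needs exactly $\binom{n+1}2$ relations.
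\end{abstract}

\tableofcontents

\section{Introduction}

Diagram monoids, and the algebras built from them, are often handled through generators and relations. To construct a representation or an action from a presentation, one checks one identity for each relation, so it is natural to ask how few relations will do. This asks for more than the removal of redundant relations from a known list, since a different list, perhaps on different generators, could be much shorter.

Here we consider this question for the \emph{full-domain partition monoid} $\Pfd$, which was introduced by East and Gray \cite{EG} and by Stokes \cite{Stokes}. Carroll, East and Fresacher \cite{CEF} obtained presentations for $\Pfd$, for its singular ideal $\Sing(\Pfd)$ and for its planar submonoid $\PPfd$. They pointed out that their relations contain redundancies. We know of no lower bounds in the literature for the number of relations of any of these semigroups.

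The closest earlier work is that of Aird, Mitchell and Whyte \cite{AMW}. They showed that for $n\geq7$ the symmetric inverse, full transformation and partial transformation monoids need exactly $3$, $4$ and $8$ relations, respectively, besides those of the symmetric group $\Sym_n$. Ru\v skuc and Yayi \cite{RY} determined how low the ranks of defining relations must go for the ideals of these three monoids. Ay\i k, Campbell, O'Connor and Ru\v skuc studied the deficiency of several classes of finite semigroups, including simple ones \cite{ACOR1,ACOR2}.

In this paper we sharpen each of the three main theorems of \cite{CEF}. The table compares the sizes of the presentations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{In \cite{CEF}}&\multicolumn{2}{c}{Here}\\
 &generators&relations&generators&relations\\ \hline
$\Sing(\Pfd)$&$3\binom n2$&$51\binom n4+O(n^3)$&$\binom{n+1}2$&$3\binom n4+5\binom n3+3\binom n2+5$\\
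$\Pfd$, beyond $\Sym_n$&$2$&$2n+8$&$2$&$8$\\
$\PPfd$&$3n-3$&$\frac92n^2+O(n)$&$2n-1$&$2n^2-3n+2$
\end{tabular}
\end{center}
The last two entries of the final column are exact minima. The first is within $4$ of the minimum. We do not close this gap, but we show that computing the deficiency of $\Sing(\Pfd)$ is equivalent to computing that of $\Sym_{n-1}$. The upper bounds use the theorems of \cite{CEF}, in that we derive their relations from ours.

Section \ref{s:prelim} contains background, including the presentations of \cite{CEF}, and Section \ref{s:main} states the results. The next two sections develop the tools. Section \ref{s:top} counts the relations needed in the top $\mathscr J$-class of a finite semigroup, using the fundamental group of a digraph. Section \ref{s:low} gives a lower bound for the number of remaining relations, and a method for deducing commutation relations from one another. We treat $\Sing(\Pfd)$, $\Pfd$ and $\PPfd$ in Sections \ref{s:sing}, \ref{s:monoid} and \ref{s:planar}, and finish with the monoid $\On$ of order-preserving transformations.

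\section{Preliminaries}\label{s:prelim}

We refer to \cite{Howie} for Green's relations, regularity and the Rees Theorem.

\subsection{Semigroups and presentations}

All presentations are finite. A presentation $\pres XR$ for a semigroup $S$ comes with a surjective morphism $X^+\to S:w\mapsto\ol w$, whose kernel is the congruence $R^\sharp$ generated by $R$. We call $\ol w$ the \emph{value} of $w$; distinct letters may have the same value. Thus two words have the same value if and only if they are linked by a sequence of \emph{steps} $w_1uw_2\to w_1vw_2$, with $(u,v)$ or $(v,u)$ in $R$. Monoid presentations are defined in the same way using $X^*$. A chain $u=v=w$ counts as two relations.

We write $\rel(S)$ for the least value of $|R|$ over all presentations for $S$, using monoid presentations if $S$ is a monoid. The \emph{deficiency} $\defi(S)$ is the least value of $|R|-|X|$. For a finite group $G$, we take $\defi(G)$ over group presentations, as usual, so $\defi(G)\geq0$.

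Our upper bounds use the following principle. Suppose $T$ maps onto a finite semigroup $S$, and is generated by elements that satisfy the relations of some presentation for $S$. Then $|T|\leq|S|$, so the map is an isomorphism. We also need two standard facts.

\begin{lemma}\label{l:elim}
Let $\pres XR$ be a presentation for a monoid $M$, let $Y\subseteq X$, and let $\sigma:X^*\to Y^*$ be a morphism that fixes $Y$ pointwise and preserves values. Then $M$ has presentation $\pres Y{R\sigma}$, where $R\sigma=\{(u\sigma,v\sigma):(u,v)\in R\}$.
\end{lemma}

\begin{proof}
Apply $\sigma$ to a sequence of steps linking two words over $Y$.
\end{proof}

For elements $c_1,\ldots,c_k$ of a monoid, the \emph{Zimin word} $Z(c_1,\ldots,c_k)$ is $z_k$, where $z_1=c_1$ and $z_j=z_{j-1}c_jz_{j-1}$.

\begin{lemma}\label{l:zimin}
If $aba$ is a unit of a monoid, then so are $a$ and $b$. Hence, if $Z(c_1,\ldots,c_k)$ is a unit, then so are $c_1,\ldots,c_k$.
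\end{lemma}

\begin{proof}
The element $a$ has both a left and a right inverse, and $b=a^{-1}(aba)a^{-1}$.
\end{proof}

\subsection{Partition monoids}\label{ss:partitions}

Let $\bn=\{1,\ldots,n\}$ and $\bn'=\{1',\ldots,n'\}$, where $n\geq3$ throughout. The elements of the \emph{partition monoid} $\Pn$ are the set partitions of $\bn\cup\bn'$. To form $ab$, glue each point $x'$ of $a$ to the point $x$ of $b$, merge overlapping blocks, and forget the glued points.

A block meeting both $\bn$ and $\bn'$ is a \emph{transversal}, and $\rank(a)$ counts the transversals of $a$. The \emph{domain} of $a$ is the set of $x\in\bn$ lying in a transversal, and its \emph{kernel} is the equivalence it induces on $\bn$. The \emph{codomain} and \emph{cokernel} are defined likewise from the points $x'$.

The partitions with domain $\bn$ form the monoid $\Pfd$. Its planar submonoid $\PPfd$ consists of those that are non-crossing for the cyclic order $1,\ldots,n,n',\ldots,1'$. We write maps on the right, and identify a transformation $f$ of $\bn$ with the partition having blocks $yf^{-1}\cup\{y'\}$ for $y\in\bn$. Then $\On\subseteq\PPfd$, the group of units of $\Pfd$ is $\Sym_n$, and $\Sing(\Pfd)=\Pfd\setminus\Sym_n$ is an ideal.

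For distinct $i,j\in\bn$, let $\ol t_{ij}$ be the transformation that sends $j$ to $i$ and fixes all other points. Let $\ol e_{ij}=\ol e_{ji}$ have blocks $\{i,j,i',j'\}$ and $\{x,x'\}$ for $x\neq i,j$. Put
\[
\ol t=\ol t_{12},\qquad \ol e=\ol e_{12},\qquad \ol f_i=\ol t_{i,i+1},\qquad \ol g_i=\ol t_{i+1,i},\qquad \ol h_i=\ol e_{i,i+1}.
\]

Two partitions are $\mathscr L$-related in $\Pn$ if and only if they have the same codomain and cokernel. The dual statement holds for $\mathscr R$, and the $\mathscr J$-classes are given by rank \cite{FL,Wilcox}. We write $L(a)$ for the $\mathscr L$-class of $a$ in $\Pn$. The rank of a product is at most that of each factor, and finiteness gives
\begin{equation}\label{e:stable}
\rank(ab)=\rank(b)\quad\Rightarrow\quad L(ab)=L(b).
\end{equation}
The monoid $\Pfd$ is regular \cite{EG}, and hence so is $\Sing(\Pfd)$. Both therefore inherit their $\mathscr L$ and $\mathscr R$ relations from $\Pn$. By the \emph{rank} of a word or a relation we mean the rank of its value.

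Consider the elements of $\Pfd$ of rank $n-1$. The kernel of such an element has a single non-trivial class $\{i,j\}$, which determines its $\mathscr R$-class $R_{ij}$. Its $\mathscr L$-class is one of the following:
\begin{itemize}
\item $L_k$, with codomain $\bn\setminus\{k\}$ and trivial cokernel, or
\item $L_{kl}$, with codomain $\bn$ and a single non-trivial cokernel class $\{k,l\}$.
\end{itemize}
Each $R_{ij}$ meets each of these $\mathscr L$-classes, in $(n-1)!$ elements. The square of an element of $R_{ij}$ has rank $n-1$ precisely when $i'$ and $j'$ do not lie in two different transversals, that is, when the element lies in $L_i$, $L_j$ or $L_{ij}$. This gives the following description.

\begin{lemma}\label{l:J}
The elements of rank $n-1$ form a regular $\mathscr J$-class of $\Sing(\Pfd)$. It has $\binom n2$ $\mathscr R$-classes, $\binom{n+1}2$ $\mathscr L$-classes and $3\binom n2$ idempotents, namely the $\ol e_{ij}$ and $\ol t_{ij}$. Its maximal subgroups are isomorphic to $\Sym_{n-1}$. \qed
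\end{lemma}

\subsection{The presentations of Carroll, East and Fresacher}

The next three statements are the main theorems of \cite[Section 3]{CEF}, with the relations regrouped. Each letter $x$ has the value $\ol x$ defined above, and $\ol s_i$ is the transposition $(i,i+1)$.

\begin{thm}[\cite{CEF}]\label{t:A}
The semigroup $\Sing(\Pfd)$ is presented on the letters $e_{ij}=e_{ji}$ and $t_{ij}$, for distinct $i,j\in\bn$, by
\begin{gather}
t_{ij}^2=t_{ij}=t_{ji}t_{ij}=e_{ij}t_{ij},\qquad e_{ij}^2=e_{ij}=t_{ij}e_{ij},\qquad t_{ik}t_{jk}=t_{ik},\tag{A1}\label{A1}\\
t_{ki}t_{ij}t_{jk}=t_{ik}t_{kj}t_{ji}t_{ik},\qquad t_{ki}t_{ij}t_{jk}t_{kl}=t_{ik}t_{kl}t_{li}t_{ij}t_{jl},\tag{A2}\label{A2}\\
e_{ij}e_{kl}=e_{kl}e_{ij},\qquad e_{ij}e_{jk}=e_{jk}e_{ki},\tag{A3}\label{A3}\\
e_{kl}t_{ij}=t_{ij}e_{kl},\qquad e_{jk}t_{ij}=t_{ij}e_{ik},\tag{A4}\label{A4}\\
t_{ij}t_{kl}=t_{kl}t_{ij},\qquad t_{ij}t_{ik}=t_{ik}t_{ij}=t_{jk}t_{ij}.\tag{A5}\label{A5}
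\end{gather}
Here $i,j,k,l$ are distinct, except that the two pairs may overlap in the first relation of \eqref{A3}.
\end{thm}

\begin{thm}[\cite{CEF}]\label{t:B}
For $n\geq4$, the monoid $\Pfd$ is presented on $s_1,\ldots,s_{n-1},e,t$ by the Coxeter relations for $\Sym_n$ and
\begin{gather}
t^2=t=et=s_1t,\qquad e^2=e=te=s_1e=es_1,\tag{B1}\label{B1}\\
ts_1s_2t=ts_1s_2s_1,\qquad s_it=ts_i,\qquad s_ie=es_i\quad(i\geq3),\tag{B2}\label{B2}\\
x\cdot gyg=gyg\cdot x\quad\text{for $(x,y)\in\{(t,t),(e,e),(t,e)\}$, $g\in\{s_2,s_2s_3s_1s_2\}$.}\tag{B3}\label{B3}
\end{gather}
\end{thm}

\begin{thm}[\cite{CEF}]\label{t:C}
The monoid $\PPfd$ is presented on $f_i,g_i,h_i$, for $1\leq i<n$, by
\begin{gather}
x_iy_i=y_i\quad\text{for $x,y\in\{f,g,h\}$,}\tag{C1}\label{C1}\\
f_ig_{i+1}=f_i,\qquad g_{i+1}f_i=g_{i+1},\tag{C2}\label{C2}\\
h_ih_j=h_jh_i,\tag{C3}\label{C3}\\
h_if_j=f_jh_i\quad(j\neq i-1,i),\qquad h_ig_j=g_jh_i\quad(j\neq i,i+1),\tag{C4}\label{C4}\\
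h_ig_{i+1}=h_{i+1}f_i,\tag{C5}\label{C5}\\
f_if_j=f_jf_i,\quad g_ig_j=g_jg_i\quad(|i-j|>1),\qquad f_ig_j=g_jf_i\quad(j\neq i,i+1),\tag{C6}\label{C6}\\
f_if_{i+1}f_i=f_{i+1}f_if_{i+1}=f_{i+1}f_i,\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}=g_ig_{i+1}.\tag{C7}\label{C7}
\end{gather}
\end{thm}

Deleting the letters $h_i$, and all relations involving them, leaves a presentation for $\On$. This is due to A\u{\i}zen\v stat \cite{Aiz}; see \cite[Section 9.4]{CEF} for this form of it.

\section{Statement of the main results}\label{s:main}

We begin with the singular ideal. Put
\[
\ell_n=3\binom n4+5\binom n3+\binom n2\qquad\text{and}\qquad N_n=\ell_n+n^2-n+1,
\]
and note that $n^2-n+1=\binom{n+1}2+\binom{n-1}2$.

\begin{thm}\label{t:sing}
Let $n\geq3$.
\begin{enumerate}
\item Every presentation for $\Sing(\Pfd)$ has at least $\binom{n+1}2$ generators, and
\[
\defi(\Sing(\Pfd))=\ell_n+\binom{n-1}2+\defi(\Sym_{n-1}).
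\]
\item If $\Sym_{n-1}$ has a group presentation with $q<\binom{n+1}2$ generators and $q+d$ relators, then $\Sing(\Pfd)$ has a presentation with $\binom{n+1}2$ generators and at most $N_n+d$ relations.
\item We have $N_n+\defi(\Sym_{n-1})\leq\rel(\Sing(\Pfd))\leq N_n+4$.
\end{enumerate}
\end{thm}

Next let $n\geq4$, and let $\pres A{R_A}$ be any monoid presentation for $\Sym_n$. A permutation appearing in a relation stands for a fixed word over $A$ that represents it, and $x^g$ means $g^{-1}xg$. Let $\kappa$ be the cycle $(3,\ldots,n)$ if $n$ is odd and $(4,\ldots,n)$ if $n$ is even, so that $\kappa$ has odd order. Put $\beta=(1,2)\kappa$ and $\delta=(1,3,4,\ldots,n)$, and consider the relations
\begin{align}
t(1,3)t&=t(1,3),\tag{M1}\label{M1}\\
et\delta t&=t\delta,\tag{M2}\label{M2}\\
e\beta&=\beta te,\tag{M3}\label{M3}\\
e(3,4)&=(1,2)(3,4)e,\tag{M4}\label{M4}\\
t\,t^{(2,3)}&=t^{(2,3)}t,\tag{M5}\label{M5}\\
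t\,e^{(2,3)}&=e^{(2,3)}t,\tag{M6}\label{M6}\\
e\,e^{(2,3)}&=e^{(2,3)}e,\tag{M7}\label{M7}\\
e\,e^{(1,3)(2,4)}&=e^{(1,3)(2,4)}e.\tag{M8}\label{M8}
\end{align}

\begin{thm}\label{t:monoid}
For $n\geq4$, the monoid $\Pfd$ is presented on $A\cup\{e,t\}$ by $R_A$ and \eqref{M1}--\eqref{M8}. Every presentation for $\Pfd$ has at least four relations of rank $n-1$ and at least four of rank $n-2$. Consequently, $\rel(\Pfd)=\rel(\Sym_n)+8$.
\end{thm}

\begin{cor}\label{c:bounded}
For every $n\geq4$, the monoid $\Pfd$ has a presentation with $5$ generators and at most $16$ relations.
\end{cor}

For the planar monoid we use the $2n-1$ letters $f_1,\ldots,f_{n-1},y_0,\ldots,y_{n-1}$, where
\[
\ol y_0=\ol g_1,\qquad \ol y_{n-1}=\ol h_{n-1},\qquad \ol y_i=\ol g_{i+1}\ol h_i\quad(1\leq i\leq n-2).
\]
The symbols $g_i$ and $h_i$ now abbreviate words:
\begin{equation}\label{e:abbr}
g_1=y_0,\qquad h_{n-1}=y_{n-1},\qquad g_{i+1}=y_if_i,\qquad h_i=f_iy_i\quad(1\leq i\leq n-2).
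\end{equation}
The relations are
\begin{align}
f_iy_{i-1}&=y_{i-1}&&(1\leq i\leq n-1),\tag{P1}\label{P1}\\
g_ih_if_i&=f_i&&(1\leq i\leq n-2),\tag{P2}\label{P2}\\
g_{n-1}h_{n-1}=h_{n-1},\quad h_{n-1}f_{n-1}&=f_{n-1},\tag{P3}\label{P3}\\
h_ih_j=h_jh_i,\quad g_ih_j=h_jg_i,\quad g_if_j&=f_jg_i&&(1\leq i<j\leq n-1),\tag{P4}\label{P4}\\
f_jh_i&=h_if_j&&(1\leq i<j-1\leq n-2),\tag{P5}\label{P5}\\
f_{i+1}h_i&=h_{i+1}f_if_{i+1}&&(1\leq i\leq n-2),\tag{P6}\label{P6}\\
f_ig_{i+2}&=g_{i+2}f_i&&(1\leq i\leq n-3),\tag{P7}\label{P7}\\
g_1g_2g_1=g_1g_2,\quad f_{n-1}f_{n-2}f_{n-1}&=f_{n-1}f_{n-2}.\tag{P8}\label{P8}
\end{align}
There are $2n-1$ relations in \eqref{P1}--\eqref{P3}, another $4\binom{n-1}2$ in \eqref{P4}--\eqref{P6}, and $n-1$ in \eqref{P7}--\eqref{P8}. The total is $2n^2-3n+2$.

\begin{thm}\label{t:planar}
For $n\geq3$, the monoid $\PPfd$ is presented by \eqref{P1}--\eqref{P8}. Every presentation for $\PPfd$ has at least $2n-1$ generators and at least $2n^2-3n+2$ relations, so this one minimises both numbers.
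\end{thm}

The last result may be compared with A\u{\i}zen\v stat's presentation for $\On$, which in its usual form has $2n-2$ generators and $n^2$ relations.

\begin{thm}\label{t:On}
For $n\geq3$ we have $\rel(\On)=\binom{n+1}2$, and this is attained on $n$ generators.
\end{thm}

\begin{rem}
To our knowledge, $\defi(\Sym_k)$ is not known in general. It is at least $1$ for $k\geq4$, as the Schur multiplier is then non-trivial. The groups $\Sym_2$, $\Sym_3$ and $\Sym_4$ have the presentations $\pres a{a^2}$, $\pres{a,b}{a^2,abab^{-2}}$ and $\pres{a,b}{a^2,b^3,(ab)^4}$. Theorem \ref{t:sing} therefore gives $\rel(\Sing(\Pfd))=15$, $42$ and $97$ for $n=3$, $4$ and $5$.
\end{rem}

\section{The top \texorpdfstring{$\mathscr J$}{J}-class}\label{s:top}

In this section $S$ is any finite semigroup generated by a regular $\mathscr J$-class $J$. We use a directed version of the graphs of Graham \cite{Graham} and Houghton \cite{Houghton}; for their use in the study of generating sets, see \cite{GR}. The lower bound below is a Reidemeister--Schreier argument in the spirit of \cite{Ruskuc}. The upper bound has precedents for groups in \cite{CMR} and for simple semigroups in \cite{ACOR2}.

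\subsection{Definitions and basic properties}

Since $J$ generates $S$, every factor of an element of $J$ lies in $J$. By the Rees Theorem we may write $J=I\times G\times\Lambda$, where $G$ is a maximal subgroup, and $I$ and $\Lambda$ index the $\mathscr R$- and $\mathscr L$-classes. There are a set $E\subseteq\Lambda\times I$ and elements $p_{\lambda j}\in G$ such that
\[
(i,g,\lambda)(j,h,\mu)=(i,gp_{\lambda j}h,\mu)\qquad\text{if $(\lambda,j)\in E$,}
\]
while the product lies outside $J$ otherwise. The idempotents of $J$ are the $(j,p_{\lambda j}^{-1},\lambda)$ for $(\lambda,j)\in E$, and $E$ projects onto both $\Lambda$ and $I$.

Let $X^+\to S:w\mapsto\ol w$ be a morphism. Call a letter, word or relation \emph{top} if its value is in $J$, and let $X^\top$ be the set of top letters. Define a digraph $\Gamma$ on $I\sqcup\Lambda$ with
\begin{itemize}
\item an edge $x:i\to\lambda$ labelled $g$ for each $x\in X^\top$, where $\ol x=(i,g,\lambda)$, and
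\item an edge $\lambda\to j$ labelled $p_{\lambda j}$ for each $(\lambda,j)\in E$.
\end{itemize}
A \emph{path} follows edges forwards, and may repeat them. A \emph{walk} may also follow edges backwards, and walks are taken up to cancellation of an edge with its reverse. Any labelling of the edges by elements of a group extends multiplicatively to walks.

Inserting the edges of $E$ between consecutive letters identifies the top words with the paths from $I$ to $\Lambda$. A path from $i$ to $\lambda$ with label $g$ has value $(i,g,\lambda)$.

\begin{lemma}\label{l:connected}
If $X^+\to S$ is surjective, then $\Gamma$ is strongly connected. The converse holds if $S$ is generated by the idempotents of $J$.
\end{lemma}

\begin{proof}
Surjectivity gives a path from every $i\in I$ to every $\lambda\in\Lambda$. As $E$ projects onto $\Lambda$ and $I$, the first claim follows. For the converse, let $a:\lambda\to j$ be an edge from $E$, and choose a path $u$ from $j$ to $\lambda$. The path $u(au)^{|G|-1}$ has label $p_{\lambda j}^{-1}$, so its value is the idempotent corresponding to $a$.
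\end{proof}

From now on assume that $X^+\to S$ is surjective. Fix $o\in I$, and let $F$ be the group of closed walks at $o$. It is free of rank
\begin{equation}\label{e:m}
m=|X^\top|+|E|-|I|-|\Lambda|+1.
\end{equation}
A \emph{loop} is a path from $o$ to $o$. For each vertex $v$, choose paths $\alpha_v$ from $v$ to $o$ and $\beta_v$ from $o$ to $v$, both empty if $v=o$. The group $F$ is generated by the walks $\beta_ua\beta_v^{-1}$ for edges $a:u\to v$, and hence by the loops
\begin{equation}\label{e:loops}
\beta_ua\alpha_v\quad\text{for edges $a:u\to v$,}\qquad\text{and}\qquad\beta_v\alpha_v\quad\text{for vertices $v$.}
\end{equation}
Taking labels gives a morphism $F\to G$. It is surjective, because for $(\lambda,o)\in E$ there are paths from $o$ to $\lambda$ with every label. Let $K$ be its kernel.

If $u$ and $v$ are paths from $i\in I$ to $\lambda\in\Lambda$, we call $\beta_iuv^{-1}\beta_i^{-1}\in F$ the \emph{relator} of $(u,v)$. It lies in $K$ if and only if $\ol u=\ol v$.

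\subsection{Lower bound}

\begin{prop}\label{p:toplower}
Any presentation $\pres XR$ for $S$ has at least $m+\defi(G)$ top relations.
\end{prop}

\begin{proof}
Let $N\subseteq K$ be the normal closure in $F$ of the relators of the top relations. Suppose $c$ and $c'$ are loops with the same label, and let $x$ be a letter with source $o$. The top words $cx$ and $c'x$ have the same value, so they are linked by steps, all of which use top relations. If $w\to w'$ is one of these steps, then $w(w')^{-1}$ is conjugate in $F$ to the relator of the relation used, or to its inverse. Hence $Nc=Nc'$.

The loops therefore map to a submonoid of $F/N$ with at most $|G|$ elements. Being finite, this submonoid is a group, and by \eqref{e:loops} it is all of $F/N$. Thus $N=K$. So $G$ has a group presentation with $m$ generators and one relator for each top relation.
\end{proof}

\subsection{Upper bound}

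Call a set $R$ of top relations, valid in $S$, \emph{complete} if any two top words with the same value are $R^\sharp$-equivalent.

\begin{prop}\label{p:topupper}
Suppose $X=X^\top$ and $m\geq|X|$, and that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some letter $x_0:o\to\lambda_0$ has idempotent value, and deleting the edge $a_0:\lambda_0\to o$ from $\Gamma$ leaves a strongly connected digraph $\Gamma'$.
\item $G$ has a group presentation with $q$ generators and $q+d$ relators, where $m-1\geq q+\log_2|G|$.
\end{enumerate}
Then there is a complete set of at most $m+d$ relations.
\end{prop}

\begin{proof}
Choose all the paths $\alpha_v$ and $\beta_v$ inside $\Gamma'$, with $\beta_{\lambda_0}=x_0$. Let $F'$ be the group of closed walks at $o$ in $\Gamma'$, and put $c_0=x_0a_0$. Then $F'$ is free of rank $m-1$, and $F=F'*\langle c_0\rangle$. The label of $c_0$ is $1$, since $\ol x_0$ is an idempotent. So $F'$ maps onto $G$, and $K$ is the normal closure of $c_0$ and $K'=K\cap F'$.

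\medskip\noindent\textbf{Step 1: normal generators for $K'$.}
Any basis of $F'$ has a subset $B$ of size at most $\log_2|G|$ whose labels generate $G$. By (b) we can pick $q$ basis elements outside $B$. Multiply them by words in $B$ so that their labels become the $q$ given generators of $G$. Then multiply each of the other $m-1-q$ basis elements by a word in these $q$ elements so that its label becomes $1$. The result is again a basis. Hence $K'$ is normally generated by the $q+d$ given relators and those $m-1-q$ basis elements. Call these normal generators $r_1,\ldots,r_{m-1+d}$.

\medskip\noindent\textbf{Step 2: a relator that supplies inverses.}
Let $c_1,\ldots,c_k$ be the loops in \eqref{e:loops} other than the loop $c_0$ arising from $a_0$. Number them so that $c_1=x_0\alpha_{\lambda_0}$, and put
\[
z=Z(c_1,\ldots,c_k)^{|G|}\qquad\text{and}\qquad w=zc_0z.
\]
The loop $w$ begins with $x_0$. Since $z\in K'$, the group $K$ is the normal closure of $w$ and the $r_s$.

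Let $C$ be the monoid of loops generated by $c_0,\ldots,c_k$. By Lemma \ref{l:zimin},
\begin{equation}\label{e:group}
\text{any monoid morphism on $C$ that sends $w$ to the identity has a group as its image.}
\end{equation}
Let $W$ be the normal closure of $w$ in $F$. As $C$ generates the group $F$, it follows from \eqref{e:group} that $C$ maps onto $F/W$.

\medskip\noindent\textbf{Step 3: the relations.}
By (a) there is an edge from $\lambda_0$ to a vertex other than $o$. That vertex is the source of a letter, so $|X|\geq2$. Since $m-1+d\geq|X|-1$, we can list $X\setminus\{x_0\}$, with repetitions allowed, as $x_1,\ldots,x_{m-1+d}$. For $s\geq1$ and $x_s:i\to\lambda$, choose $\gamma_s\in C$ congruent to $r_s\alpha_i^{-1}x_s\beta_\lambda^{-1}$ modulo $W$. Let $R$ consist of the relations
\begin{equation}\label{e:toprels}
wx_0=x_0\qquad\text{and}\qquad\alpha_iw\gamma_s\beta_\lambda=x_s\quad(1\leq s\leq m-1+d).
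\end{equation}
The first has relator $w$. Modulo $W$, the relator of the relation indexed by $s$ is a conjugate of $r_s$. So all these relations hold in $S$, and their relators normally generate $K$.

\medskip\noindent\textbf{Step 4: completeness.}
Let $T=X^+/R^\sharp$. For a path $\pi$, let $[\pi]\in T^1$ be the product of the letters along $\pi$. Since $w$ begins with $x_0$, the element $\varepsilon=[w]$ is an idempotent. By \eqref{e:toprels}, every letter with source $o$ lies in $\varepsilon T$. Thus $\varepsilon[\pi]=[\pi]$ for every non-empty path $\pi$ starting at $o$.

It follows that $c\mapsto[c]\varepsilon$ is a monoid morphism $C\to\varepsilon T\varepsilon$ sending $w$ to $\varepsilon$. By \eqref{e:group}, its image is a group $U$. Put $A_i=[\alpha_i]\varepsilon$ and $B_\lambda=[\beta_\lambda]$. We now label each edge of $\Gamma$ by an element of $U$.
\begin{itemize}
\item For an edge $a:\lambda\to j$ from $E$, let $\chi(a)=B_\lambda A_j=[\beta_\lambda a\alpha_j]\varepsilon$.
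\item Let $\chi(x_0)=\varepsilon$. For any other letter $x$, pick $s$ with $x=x_s$, and let $\chi(x)=[\gamma_s]\varepsilon$.
\end{itemize}
By \eqref{e:toprels} we have $[x]=A_i\chi(x)B_\lambda$ for every letter $x:i\to\lambda$. Multiplying such equations gives
\[
[u]=A_i\chi(u)B_\lambda\qquad\text{for every top word $u$ from $i$ to $\lambda$.}
\]
Choose $(\mu,i),(\lambda,j)\in E$. Then $B_\mu[u]A_j=(B_\mu A_i)\chi(u)(B_\lambda A_j)$, and all three factors lie in $U$. So for top words $u,v$ with the same endpoints,
\[
[u]=[v]\quad\Leftrightarrow\quad\chi(u)=\chi(v).
\]
The forward implication shows that $\chi$ kills the relators of $R$, and hence kills $K$. Now suppose $u$ and $v$ are top words with the same value. They have the same endpoints and their relator lies in $K$, so $\chi(u)=\chi(v)$. The backward implication gives $[u]=[v]$.
\end{proof}

\begin{rem}\label{r:lift}
Let $T$ be a quotient of $X^+$ in which a complete set of relations holds. Each $a\in J$ determines an element $\widehat a\in T$, represented by any word with value $a$, and $\widehat a\,\widehat b=\widehat{ab}$ whenever $ab\in J$. So every equation between products of elements of $J$, with value in $J$, lifts to $T$. Moreover, the lifts of any generating set of $S$ contained in $J$ generate $T$.
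\end{rem}

\section{Relations of lower rank}\label{s:low}

\subsection{Lower bound}

Let $S$ be a subsemigroup of $\Pn$ generated by idempotents of rank $n-1$. For $a\in S$ of rank $n-2$, put
\[
\nu(a)=\big|\{L(b):b\in S,\ \rank(b)=n-1,\ a\in Sb\}\big|.
\]
Given a presentation $\pres XR$ for $S$, write $X^\top$ and $R^\top$ for the sets of letters and relations of rank $n-1$, and $X^\bot$ and $R^\bot$ for the rest. The second part of the next proof follows the last letter of a word through a derivation, a device that goes back to Adian's left and right graphs \cite{Adian}.

\begin{prop}\label{p:lower}
Let $\Omega\subseteq S$ be a set of elements of rank $n-2$ lying in distinct $\mathscr L$-classes of $\Pn$.
\begin{enumerate}
\item We have $|R^\top|\geq|X^\top|$, and $|X^\top|$ is at least the number of $\mathscr L$-classes of rank $n-1$ meeting $S$.
\item We have $|R^\bot|\geq|X^\bot|+\sum_{a\in\Omega}(\nu(a)-1)$.
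\end{enumerate}
\end{prop}

\begin{proof}
(i). By \eqref{e:stable}, a word of rank $n-1$ and its last letter have $\mathscr L$-related values, which gives the second claim. For the first, assign rational weights to the letters of $X^\top$ so that the two sides of each relation in $R^\top$ have equal total weight. Each element of rank $n-1$ then has a well-defined weight, and weight is additive on products of rank $n-1$. It vanishes on idempotents, and hence everywhere. So this system of $|R^\top|$ homogeneous linear equations in $|X^\top|$ unknowns has only the zero solution.

\medskip\noindent(ii). Let $w$ be a word of rank at most $n-2$, with last letter $x$. Define the \emph{end} of $w$ to be
\[
\begin{cases}
x&\text{if $\rank(\ol x)=\rank(\ol w)$,}\\
(L(\ol w),L(\ol x))&\text{if $\rank(\ol x)=n-1$ and $\rank(\ol w)=n-2$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
Form a graph whose vertices are the ends of all such words, with one edge for each relation in $R^\bot$, joining the ends of its two sides.

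We claim that words with equal values have ends in the same component. It is enough to consider one step $w_1uw_2\to w_1vw_2$. If $w_2$ is non-empty then the end does not change, so suppose $w_2$ is empty, and let $r=\rank(\ol{w_1u})$.
\begin{itemize}
\item If $\rank(\ol u)=r$, then by \eqref{e:stable} the two ends are those of $u$ and $v$, and these are adjacent.
\item If $\rank(\ol u)>r$ and $r<n-2$, then both ends are $\infty$.
\item If $\rank(\ol u)>r=n-2$, then by \eqref{e:stable} both ends are $(L(\ol{w_1u}),L(\ol u))$.
\end{itemize}
This proves the claim.

Each letter of $X^\bot$ has the same value as a word over $X^\top$, so it is connected to a vertex that is not a letter. Next let $a\in\Omega$. If $a\in Sb$, with $b\in S$ of rank $n-1$, then some word for $a$ has end $(L(a),L(b))$. So $a$ gives $\nu(a)$ vertices in one component, and different members of $\Omega$ give disjoint sets of vertices.

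We can therefore discard $|X^\bot|+\sum_{a\in\Omega}(\nu(a)-1)$ vertices and still retain a vertex from every component. The result follows, since the number of edges of a graph is at least the number of vertices minus the number of components.
\end{proof}

\subsection{Commuting idempotents}

Many of the commutation relations in \cite{CEF} follow from others, for the following reason.

\begin{lemma}\label{l:commute}
Let $p,q,r$ be idempotents of a semigroup $T$ with $q\gR p\gL r$, and let $x\in T$.
\begin{enumerate}
\item If $xq\in qT^1$, then $pxp=xp$.
\item If $rx\in T^1r$, then $pxp=px$.
\end{enumerate}
If both hypotheses hold, then $x$ commutes with $p$. This applies in particular if $x$ commutes with $q$ and $r$.
\end{lemma}

\begin{proof}
For (i), we have $xp=xqp\in qT^1$ and $pq=q$. Part (ii) is dual.
\end{proof}

\begin{lemma}\label{l:spread}
Let $\Delta$ be a simple graph on $\bn$. Suppose a semigroup $T$ contains idempotents $e_{ij}=e_{ji}$, $t_{ij}$ and $t_{ji}$ for each edge $\{i,j\}$ of $\Delta$, and that
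\begin{enumerate}[label=\textup{(\alph*)}]
\item $e_{ij}t_{ij}=t_{ij}$, $t_{ij}e_{ij}=e_{ij}$ and $t_{ik}t_{jk}=t_{ik}$, whenever these symbols are defined,
\item the $e_{ij}$ commute with one another,
\item for each edge $\{i,k\}$ and each $j\notin\{i,k\}$, some neighbour $m$ of $j$ satisfies $t_{mj}e_{ik}\in T^1t_{mj}$.
\end{enumerate}
Then the following hold, whenever the symbols are defined.
\begin{enumerate}
\item If $j\notin\{i,k\}$, then $e_{ik}$ commutes with $t_{lj}$.
\item Let $j\neq k$. If $t_{lj}$ and $t_{ik}$ commute for one choice of $i,l\notin\{j,k\}$, then they commute for every such choice. Here $i=l$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) we have $e_{lj}\gR t_{lj}\gL t_{mj}$, so (i) follows from (b), (c) and Lemma \ref{l:commute}.

For (ii), suppose $t_{l_0j}$ and $t_{i_0k}$ commute. By (i), $t_{l_0j}$ also commutes with $e_{ik}$, so it commutes with $t_{ik}$ by Lemma \ref{l:commute}. Now $t_{ik}$ commutes with $t_{l_0j}$ and, by (i), with $e_{lj}$. By Lemma \ref{l:commute} again, it commutes with $t_{lj}$.
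\end{proof}

\section{Presentation for \texorpdfstring{$\Sing(\Pfd)$}{the singular ideal}}\label{s:sing}

Let $S=\Sing(\Pfd)$, and let $J$ be as in Lemma \ref{l:J}. By Theorem \ref{t:A}, the idempotents of $J$ generate $S$, so Sections \ref{s:top} and \ref{s:low} apply. Equation \eqref{e:m} becomes
\begin{equation}\label{e:msing}
m=|X^\top|+\binom{n-1}2.
\end{equation}

Call a triple $(i,j,k)$ \emph{cyclic} if it is a cyclic shift of a strictly increasing triple. From Theorem \ref{t:A} we keep only the following relations of rank $n-2$:
\begin{align}
e_{ij}e_{kl}&=e_{kl}e_{ij}&&\text{once for each unordered pair of disjoint $2$-sets,}\tag{S1}\label{S1}\\
e_{ij}e_{jk}&=e_{jk}e_{ki}=e_{ki}e_{ij}&&\text{for $i<j<k$,}\tag{S2}\label{S2}\\
e_{jk}t_{ij}&=t_{ij}e_{ik}&&\text{for cyclic $(i,j,k)$,}\tag{S3}\label{S3}\\
t_{ij}t_{ik}&=t_{ik}t_{ij}&&\text{for $j<k$ and $i=\min(\bn\setminus\{j,k\})$.}\tag{S4}\label{S4}
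\end{align}
These families have $3\binom n4$, $2\binom n3$, $3\binom n3$ and $\binom n2$ members, making $\ell_n$ in all.

\begin{lemma}\label{l:singrels}
Relations \eqref{A3}--\eqref{A5} follow from \eqref{A1} and \eqref{S1}--\eqref{S4}.
\end{lemma}

\begin{proof}
Let $(i,j,k)$ be cyclic, and put $z=e_{ij}e_{jk}=e_{jk}e_{ki}=e_{ki}e_{ij}$. Note that $ze_{ij}=z$. By \eqref{A1} and \eqref{S3},
\[
e_{jk}e_{ij}=e_{jk}t_{ij}e_{ij}=t_{ij}e_{ik}e_{ij},
\]
and the right-hand side is fixed by left multiplication by $e_{ij}$. Hence $e_{jk}e_{ij}=e_{ij}e_{jk}e_{ij}=ze_{ij}=z$. Applying this to all three cyclic shifts, we see that every product of two distinct members of $\{e_{ij},e_{jk},e_{ki}\}$ equals $z$. Together with \eqref{S1}, this gives \eqref{A3}.

Now apply Lemma \ref{l:spread} to the complete graph. For hypothesis (c), order $i$ and $k$ so that $(i,j,k)$ is cyclic, and use \eqref{S3} with $m=i$. Part (i) of the lemma gives the first relation of \eqref{A4}. It also gives the last equality in
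\[
e_{jk}t_{ij}=e_{jk}e_{ij}t_{ij}=e_{ik}e_{ij}t_{ij}=e_{ik}t_{ij}=t_{ij}e_{ik},
\]
which holds for all distinct $i,j,k$ and completes \eqref{A4}.

Part (ii) of the lemma and \eqref{S4} give $t_{ij}t_{kl}=t_{kl}t_{ij}$ and $t_{ij}t_{ik}=t_{ik}t_{ij}$ for all distinct indices. Finally, \eqref{A4} contains $t_{jk}e_{ij}=e_{ik}t_{jk}$, so
\[
t_{ik}e_{ij}=t_{ik}t_{jk}e_{ij}=t_{ik}e_{ik}t_{jk}=e_{ik}t_{jk}=t_{jk}e_{ij}.
\]
Multiplying on the right by $t_{ij}$ gives $t_{ik}t_{ij}=t_{jk}t_{ij}$, which completes \eqref{A5}.
\end{proof}

\begin{prop}\label{p:singupper}
Suppose $\Sym_{n-1}$ has a group presentation with $q$ generators and $q+d$ relators. Then $S$ has a presentation $\pres XR$ with
\[
|X|=\max\left\{\binom{n+1}2,q+1\right\}\qquad\text{and}\qquad|R|\leq|X|+\ell_n+\binom{n-1}2+d.
\]
\end{prop}

\begin{proof}
Arrange the $2$-subsets of $\bn$ in a cyclic order. Whenever $\{i,j\}$ is followed by $\{k,l\}$, take a letter with value in $R_{ij}\cap L_{kl}$. For each $k\in\bn$, take a letter with value $\ol t_{k+1,k}\in L_k$, reading subscripts modulo $n$. This makes $\binom{n+1}2$ letters. If necessary, add letters with arbitrary values in $J$ to obtain an alphabet $X$ of the stated size.

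In $\Gamma$, the letters of the first kind and the edges $L_{kl}\to R_{kl}$ form a cycle through all the vertices $R_{ij}$ and $L_{kl}$. Each remaining vertex $L_k$ receives an edge from this cycle, and sends $n-1\geq2$ edges to it. So $\Gamma$ is strongly connected, and remains so when the edge $L_1\to R_{12}$ is deleted.

By Lemma \ref{l:connected}, the map $X^+\to S$ is surjective. Hypothesis (a) of Proposition \ref{p:topupper} holds with $\ol x_0=\ol t_{21}$. We have $m\geq|X|$ by \eqref{e:msing}, and hypothesis (b) holds because $|X|>q$ and
\[
\log_2\big((n-1)!\big)\leq\sum_{k=1}^{n-1}(k-1)=\binom{n-1}2.
\]
Thus there is a complete set of at most $|X|+\binom{n-1}2+d$ relations.

Form $R$ by adding \eqref{S1}--\eqref{S4} to this set, with each $e_{ij}$ and $t_{ij}$ replaced by a word over $X$ of the same value. Then $T=X^+/R^\sharp$ maps onto $S$. By Remark \ref{r:lift}, the lifts of the $\ol e_{ij}$ and $\ol t_{ij}$ generate $T$. They satisfy \eqref{A1} and \eqref{A2}, since those relations have rank $n-1$, and they satisfy \eqref{A3}--\eqref{A5} by Lemma \ref{l:singrels}. So $T\to S$ is an isomorphism by Theorem \ref{t:A}.
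\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sing}]
Let $\pres XR$ be any presentation for $S$. Proposition \ref{p:lower}(i) gives $|X|\geq\binom{n+1}2$. By Proposition \ref{p:toplower} and \eqref{e:msing},
\[
|R^\top|\geq|X^\top|+\binom{n-1}2+\defi(\Sym_{n-1}).
\]
Let $\Omega$ be the set of values of \eqref{S1}--\eqref{S4}. Its members are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
element&codomain&non-trivial cokernel classes&number&$\nu\geq$\\ \hline
$\ol e_{ij}\ol e_{kl}$&$\bn$&$\{i,j\},\{k,l\}$&$3\binom n4$&$2$\\
$\ol e_{ij}\ol e_{jk}$&$\bn$&$\{i,j,k\}$&$\binom n3$&$3$\\
$\ol t_{ij}\ol e_{ik}$&$\bn\setminus\{j\}$&$\{i,k\}$&$3\binom n3$&$2$\\
$\ol t_{ij}\ol t_{ik}$&$\bn\setminus\{j,k\}$&none&$\binom n2$&$2$
\end{tabular}
\end{center}
The bounds on $\nu$ are read from the last letters in \eqref{S1}--\eqref{S4}. These elements lie in distinct $\mathscr L$-classes, so Proposition \ref{p:lower}(ii) gives $|R^\bot|\geq|X^\bot|+\ell_n$. Adding the two inequalities gives the lower bound for the deficiency. Since $|X|\geq\binom{n+1}2$, it also gives the lower bound in (iii).

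To complete (i), apply Proposition \ref{p:singupper} to a presentation attaining $\defi(\Sym_{n-1})$. Part (ii) is a special case of the same proposition. Finally, Guralnick, Kantor, Kassabov and Lubotzky showed that $\Sym_k$ has a group presentation with $3$ generators and $7$ relators for every $k\geq5$ \cite[Theorem C]{GKKL}. For $k\leq4$, the Coxeter presentation has $q\leq3$ and $d\leq3$. So (ii) gives the upper bound in (iii).
\end{proof}

\section{Presentation for \texorpdfstring{$\Pfd$}{the full monoid}}\label{s:monoid}

Throughout this section $n\geq4$. Two ideas here are taken from the treatment of transformation monoids in \cite{AMW}. One is to merge idempotency and commutation relations, as in \eqref{M1}--\eqref{M4}. The other is to obtain lower bounds by following the permutation at one end of a word.

\begin{prop}\label{p:monupper}
The monoid $T$ presented on $A\cup\{e,t\}$ by $R_A$ and \eqref{M1}--\eqref{M8} is isomorphic to $\Pfd$.
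\end{prop}

\begin{proof}
Relations \eqref{M1} and \eqref{M2} hold in $\Pfd$ because $\ol e\,\ol t=\ol t$ and the permutations $(1,3)$ and $\delta$ fix $2$. The others are immediate from \eqref{B1}--\eqref{B3}. So $T$ maps onto $\Pfd$, and by Theorem \ref{t:B} it suffices to establish \eqref{B1}--\eqref{B3} in $T$, with $s_i=(i,i+1)$.

Let $H=\{g\in\Sym_n:tgt=tg\text{ in }T\}$. If $g,h\in H$, then
\[
tght=tgtht=tgth=tgh.
\]
By \eqref{M1}, $H$ is therefore a subgroup containing $(1,3)$. In particular $1\in H$, so $t^2=t$. Multiplying \eqref{M2} on the right by $t$ now gives $t\delta t=et\delta t=t\delta$. Thus $H$ contains $\langle(1,3),\delta\rangle$, which is the stabiliser of $2$. Also \eqref{M2} becomes $et\delta=t\delta$, so $et=t$.

By \eqref{M3} and $et=t$, we have
\[
eT=e\beta T=\beta teT\subseteq\beta tT\subseteq\beta eT.
\]
Iterating gives $eT\subseteq\beta eT\subseteq\beta^2eT\subseteq\cdots$. As $\beta$ has finite order, all these inclusions are equalities. Hence $tT=eT$, so $te=e$, and then $e^2=ete=te=e$.

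Now \eqref{M3} says that $e$ commutes with $\beta$. It therefore commutes with $s_1$ and $\kappa$, which are powers of $\beta$. By \eqref{M4}, the element $s_1e=s_3es_3$ is an idempotent, so $s_1e=(s_1e)^2=e$. It follows that $es_1=e$, that $s_1t=s_1et=t$, and that $e$ commutes with $s_3$. We have proved \eqref{B1}.

The permutations $s_3$ and $\kappa$ generate the symmetric group on $\{3,\ldots,n\}$. So every $g$ in this group commutes with $e$, and also with $t$, because
\[
tg=tgt=tget=tegt=egt=get=gt.
\]
Since $s_1s_2s_1=(1,3)$, we also have $ts_1s_2t=ts_1s_2s_1t=ts_1s_2s_1$. This proves \eqref{B2}.

We may now define $e_{ij}=e^g$ and $t_{ij}=t^g$, for any $g\in\Sym_n$ with $1g=i$ and $2g=j$. These do not depend on the choice of $g$, we have $e_{ij}=e_{ji}$, and conjugation permutes the subscripts. We apply Lemma \ref{l:spread} to the complete graph. Hypothesis (a) consists of conjugates of $et=t$, $te=e$ and $t_{12}t_{32}=t_{12}$, the last being \eqref{M1}. Hypothesis (b) follows from conjugates of \eqref{M7} and \eqref{M8}, and (c) from conjugates of \eqref{M6}.

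Part (i) of the lemma shows that $t_{12}$ commutes with $e_{34}$. A conjugate of \eqref{M5} says that $t_{12}$ commutes with $t_{14}$, so by part (ii) it commutes with $t_{34}$. Since $s_2s_3s_1s_2=(1,3)(2,4)$, these two facts and \eqref{M5}--\eqref{M8} are the six relations \eqref{B3}.
\end{proof}

\begin{prop}\label{p:monlower}
Every monoid presentation $\pres YQ$ for $\Pfd$ has at least four relations of rank $n-1$ and at least four of rank $n-2$.
\end{prop}

\begin{proof}
The group $\Sym_n$ acts on $\mathscr L$-classes by right multiplication. Say an element of rank $n-1$ has \emph{type $1$} if it lies in some $L_k$, and \emph{type $2$} if it lies in some $L_{kl}$. Right multiplication by a unit preserves type.

Let $Y_0$ be the set of letters with unit value; these generate $\Sym_n$. A word $w$ with singular value factors uniquely as $w'xg$, with $x\in Y\setminus Y_0$ and $g\in Y_0^*$. Put
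\[
\tau(w)=\ol g\qquad\text{and}\qquad\lambda(w)=L(\ol{xg}).
\]
If $w$ has rank $n-1$, then $\lambda(w)=L(\ol w)$ by \eqref{e:stable}, so $\ol x$ has the same type as $\ol w$. Hence $Y$ contains letters $x_1$ and $x_2$ of types $1$ and $2$.

The element $\ol x_1$ is a transformation of rank $n-1$, so together with $\Sym_n$ it generates all transformations. If $\ol x_2\in L_{kl}$, then $\ol e_{kl}=f\ol x_2$ for any transformation $f$ sending each $i$ to a point in the block of $\ol x_2$ that contains $i'$. Thus $Y_0\cup\{x_1,x_2\}$ generates $\Pfd$. The substitution in Lemma \ref{l:elim} preserves the ranks of relations, so we may assume that $Y=Y_0\cup\{x_1,x_2\}$.

Consider a step $w_1uw_2\to w_1vw_2$ between singular words. It leaves $\tau$ and $\lambda$ unchanged unless $\ol u$ is singular and $w_2\in Y_0^*$. In that case
\begin{equation}\label{e:tau}
\tau(w_1uw_2)=\tau(u)\ol w_2\qquad\text{and}\qquad\lambda(w_1uw_2)=\lambda(u)\ol w_2,
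\end{equation}
and likewise for $v$.

\medskip\noindent\textbf{Rank $n-1$.}
Fix $r\in\{1,2\}$. Let $H$ be the subgroup generated by the elements $\tau(u)\tau(v)^{-1}$, where $(u,v)$ runs over the relations of rank $n-1$ and type $r$. In a step between words of type $r$ to which \eqref{e:tau} applies, the relation used also has type $r$. So every step between words $w$ of type $r$ preserves the coset $H\tau(w)$.

Let $g\in Y_0^*$ represent an element of the stabiliser of $L(\ol x_r)$. Then $\ol{x_rg}\gL\ol x_r$ in $\Pfd$, so $\ol x_r=\ol{w'x_rg}$ for some word $w'$. Comparing cosets gives $\ol g\in H$. Thus $H$ contains this stabiliser, which is isomorphic to $\Sym_{n-1}$ or $\Sym_2\times\Sym_{n-2}$. Neither group is cyclic, so $H$ is not cyclic. Hence there are at least two relations of each type.

\medskip\noindent\textbf{Rank $n-2$.}
Let $a$ be one of $\ol t_{12}\ol t_{13}$, $\ol t_{12}\ol e_{13}$, $\ol e_{12}\ol e_{13}$ and $\ol e_{12}\ol e_{34}$. Its two factors commute and lie in different $\mathscr L$-classes, so $a$ is represented by two words on which $\lambda$ differs. Some step $w_1uw_2\to w_1vw_2$ between words for $a$ must then change $\lambda$. For this step, $\ol u$ is singular, $w_2\in Y_0^*$ and $\lambda(u)\neq\lambda(v)$.

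It follows that $\ol u$ does not have rank $n-1$. So it has rank $n-2$, and $L(\ol u)\ol w_2=L(a)$ by \eqref{e:stable}. The cokernels of the four choices of $a$ have different lists of class sizes, so their $\mathscr L$-classes lie in different $\Sym_n$-orbits. We therefore obtain four different relations.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:monoid}]
The first two assertions are Propositions \ref{p:monupper} and \ref{p:monlower}. Since $\Sing(\Pfd)$ is an ideal, the letters and relations of rank $n$ in any presentation for $\Pfd$ form a presentation for $\Sym_n$. The formula for $\rel(\Pfd)$ follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:bounded}]
We need a monoid presentation for $\Sym_n$ with $3$ generators and at most $8$ relations. For $n=4$ the Coxeter presentation will do. For $n\geq5$, take the group presentation with generators $a,b,c$ and $7$ relators from \cite[Theorem C]{GKKL}. By Lemma \ref{l:zimin}, the monoid $\pres{a,b,c,d}{Z(a,b,c,d)=1}$ is a group. Its relation says that $d=Z(a,b,c)^{-2}$, so it is free on $a,b,c$. Write the $7$ relators as words over $\{a,b,c,d\}$, and set them equal to $1$. This gives a monoid presentation for $\Sym_n$ with $8$ relations. As $\Sym_n$ is finite, $a,b,c$ generate it as a monoid, so Lemma \ref{l:elim} removes $d$.
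\end{proof}

\section{Presentation for \texorpdfstring{$\PPfd$}{the planar monoid}}\label{s:planar}

\subsection{Lower bounds}

\begin{prop}\label{p:planarlower}
Every monoid presentation for $\PPfd$ has at least $2n-1$ generators and $2n^2-3n+2$ relations. Every monoid presentation for $\On$ has at least $\binom{n+1}2$ relations.
\end{prop}

\begin{proof}
Let $M$ be either monoid. Then $S=M\setminus\{1\}$ is a semigroup generated by idempotents of rank $n-1$. Given a presentation for $M$, use Lemma \ref{l:elim} to erase all letters of value $1$, and discard the relation between empty words if it arises. This leaves a semigroup presentation for $S$, with no more generators or relations than before. We apply Proposition \ref{p:lower} to it.

For $M=\PPfd$, the semigroup $S$ meets the $2n-1$ classes $L_k$ and $L_{i,i+1}$. So there are at least $2n-1$ letters, and at least $2n-1$ relations, of rank $n-1$. Put $b_1=\ol g_1$ and $b_k=\ol f_{k-1}$ for $2\leq k\leq n$, so that $b_k\in L_k$. Let $\Omega$ consist of
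\begin{itemize}
\item the elements $\ol h_i\ol h_j=\ol h_j\ol h_i$, for $i<j$,
\item the elements $\ol h_ib_k=b_k\ol h_i$, for $k\neq i,i+1$, and
\item one order-preserving map $a$ with image $\bn\setminus\{j,k\}$, for each $j<k$; here $a=ab_j=ab_k$.
\end{itemize}
These all have rank $n-2$ and $\nu\geq2$, and they are distinguished by their codomains and cokernels. So the total number of relations is at least
\[
(2n-1)+\binom{n-1}2+(n-1)(n-2)+\binom n2=2n^2-3n+2.
\]
For $M=\On$, use the $n$ classes $L_k$ and the third family above. This gives the bound $n+\binom n2=\binom{n+1}2$.
\end{proof}

\subsection{The relations are sufficient}

Let $T$ be the monoid presented by \eqref{P1}--\eqref{P8}. By \eqref{C1} and \eqref{C2}, the words $g_i$ and $h_i$ in \eqref{e:abbr} have values $\ol g_i$ and $\ol h_i$. Relation \eqref{P6} holds in $\PPfd$, since
\[
\ol h_{i+1}\ol f_i\ol f_{i+1}=\ol h_i\ol g_{i+1}\ol f_{i+1}=\ol h_i\ol f_{i+1}=\ol f_{i+1}\ol h_i.
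\]
The other relations are immediate from Theorem \ref{t:C}. So $T$ maps onto $\PPfd$.

\begin{lemma}\label{l:planartop}
The elements $f_i,g_i,h_i$ generate $T$, and satisfy \eqref{C1} and \eqref{C2}.
\end{lemma}

\begin{proof}
The relation $\{(u,v):uv=v\}$ is transitive on any semigroup. So \eqref{C1} holds for the index $i$ as soon as
\begin{equation}\label{e:cycle}
f_ig_i=g_i,\qquad g_ih_i=h_i\qquad\text{and}\qquad h_if_i=f_i.
\end{equation}
The first equation holds for every $i$ by \eqref{P1}. We prove the other two by descending induction, the case $i=n-1$ being \eqref{P3}.

Let $i\leq n-2$, and assume \eqref{C1} for the index $i+1$. The words $h_if_i$ and $f_ig_{i+1}$ are both $f_iy_if_i$, so \eqref{P2} says that $f_i=g_if_ig_{i+1}$. As $g_{i+1}$ is an idempotent, it follows that $f_ig_{i+1}=f_i$, and so $h_if_i=f_i$. Now \eqref{P2} reduces to $g_if_i=f_i$, and multiplying by $y_i$ gives $g_ih_i=h_i$. This proves \eqref{e:cycle}.

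Along the way we obtained the first half of \eqref{C2}. The second half holds because $g_{i+1}=y_if_i$ and $f_i^2=f_i$. Finally, $y_0=g_1$ and $y_{n-1}=h_{n-1}$, while for $1\leq i\leq n-2$ relation \eqref{P1} gives
\[
g_{i+1}h_i=g_{i+1}f_iy_i=g_{i+1}y_i=g_{i+1}f_{i+1}y_i=f_{i+1}y_i=y_i.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:planar}]
By Proposition \ref{p:planarlower}, Lemma \ref{l:planartop} and Theorem \ref{t:C}, it remains to derive \eqref{C3}--\eqref{C7} in $T$. Relation \eqref{C3} is part of \eqref{P4}.

We apply Lemma \ref{l:spread} to the graph with edges $\{i,i+1\}$, taking $t_{i,i+1}=f_i$, $t_{i+1,i}=g_i$ and $e_{i,i+1}=h_i$. Hypotheses (a) and (b) follow from \eqref{C1}--\eqref{C3}. For the edge $\{i,i+1\}$ and the vertex $j$, hypothesis (c) follows from \eqref{P4} if $j<i$, from \eqref{P6} if $j=i+2$, and from \eqref{P5} if $j>i+2$. Part (i) of the lemma is then \eqref{C4}.

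By \eqref{C4} and \eqref{P6}, we have $h_if_{i+1}=h_{i+1}f_if_{i+1}$. Multiplying on the right by $g_{i+1}$ gives
\[
h_ig_{i+1}=h_{i+1}f_ig_{i+1}=h_{i+1}f_i,
\]
which is \eqref{C5}.

Each relation in \eqref{C6} says that $t_{lj}$ and $t_{ik}$ commute, for some $j<k$ and $i,l\notin\{j,k\}$. If $k\geq j+2$, then $t_{j+1,j}=g_j$ and $t_{k-1,k}=f_{k-1}$ commute by \eqref{P4}, and part (ii) of the lemma applies. If $k=j+1$, then necessarily $l=j-1$ and $i=j+2$, and the relation belongs to \eqref{P7}.

For \eqref{C7} we use Lemma \ref{l:commute} and \eqref{C6} four times.
\begin{itemize}
\item Since $f_{i+1}$ commutes with $g_i$, and $g_i\gR f_i$, we have $f_if_{i+1}f_i=f_{i+1}f_i$.
\item Since $g_i$ commutes with $f_{i+1}$, and $f_{i+1}\gR g_{i+1}$, we have $g_{i+1}g_ig_{i+1}=g_ig_{i+1}$.
\item If $i\leq n-3$, then $f_i$ commutes with $g_{i+2}$, and $g_{i+2}\gL f_{i+1}$, so $f_{i+1}f_if_{i+1}=f_{i+1}f_i$.
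\item If $i\geq2$, then $g_{i+1}$ commutes with $f_{i-1}$, and $f_{i-1}\gL g_i$, so $g_ig_{i+1}g_i=g_ig_{i+1}$.
\end{itemize}
The two excluded cases are \eqref{P8}.
\end{proof}

\subsection{The monoid \texorpdfstring{$\On$}{of order-preserving maps}}

\begin{proof}[\bf Proof of Theorem \ref{t:On}]
The lower bound is in Proposition \ref{p:planarlower}. For the upper bound it suffices to give a semigroup presentation of the stated size for $S=\On\setminus\{1\}$.

The elements of rank $n-1$ form a regular $\mathscr J$-class of $S$ with trivial subgroups. Its $\mathscr R$-classes are indexed by the $n-1$ classes $R_{i,i+1}$, its $\mathscr L$-classes by the $n$ classes $L_k$, and its idempotents are the $2n-2$ elements $\ol f_i$ and $\ol g_i$; see \cite{GH}. Let $X$ consist of $f_1,\ldots,f_{n-1}$ and one further letter, whose value is the map $x\mapsto\min(x+1,n)$. Then $\Gamma$ contains the cycles
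\[
R_{12}\to L_2\to R_{23}\to\cdots\to R_{n-1,n}\to L_1\to R_{12}\qquad\text{and}\qquad R_{n-1,n}\to L_n\to R_{n-1,n}.
\]
These cover all vertices, and avoid the edge $L_2\to R_{12}$. Here $m=n$, so Lemma \ref{l:connected} and Proposition \ref{p:topupper} apply, with $x_0=f_1$ and $q=d=0$. We obtain a complete set of at most $n$ relations.

Write $g_i$ for a word with value $\ol g_i$, and add the relations
\begin{gather*}
f_if_j=f_jf_i\quad(j\geq i+2),\qquad f_{i+1}f_i=f_if_{i+1}f_if_{i+1}\quad(1\leq i\leq n-2),\\
g_1f_j=f_jg_1\quad(j\geq2),\qquad g_1g_2g_1=g_1g_2.
\end{gather*}
There are $\binom{n-2}2+2(n-2)+1=\binom n2$ of these, and they hold in $S$. Let $T$ be the resulting semigroup. By Remark \ref{r:lift}, the $f_i$ and $g_i$ generate $T$, and satisfy \eqref{C2} and the relevant part of \eqref{C1}. The second family above then gives the first chain in \eqref{C7}.

Next we show that $f_i$ commutes with $g_j$ for $j\neq i,i+1$. For $j=1$ this is one of the relations. For $j\geq2$, the relations among the $f$'s give
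\[
f_if_j\in f_jT^1\qquad\text{and}\qquad f_{j-1}f_i\in T^1f_{j-1}.
\]
Indeed, in each product the factors commute or the first chain in \eqref{C7} applies. Since $f_j\gR g_j\gL f_{j-1}$, Lemma \ref{l:commute} gives $f_ig_j=g_jf_i$.

If $j\geq i+2$, then $g_i$ now commutes with $f_j$ and $f_{j-1}$, and hence with $g_j$ by the same lemma. This completes \eqref{C6}. The second chain in \eqref{C7} follows exactly as at the end of the proof of Theorem \ref{t:planar}, using $g_1g_2g_1=g_1g_2$. So all of A\u{\i}zen\v stat's relations hold in $T$, and $T\cong S$.
\end{proof}

\end{document}
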